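\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Maj}{\mathrm{Maj}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\RY}{\mathcal{R}_Y}
\newcommand{\RN}{\mathcal{R}_N}

\begin{document}

\title{Adaptive Lower Bounds for Erasure-Resilient Testing\\ of Juntas and Unateness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that erasures make junta testing and unateness testing super-polynomially harder, even for adaptive testers. Such a separation was previously known for these properties only for non-adaptive testers, by work of Pallavoor, Raskhodnikova, and Waingarten (SODA 2020).

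An $\alpha$-erasure-resilient $\eps$-tester has black-box access to a Boolean function in which up to an $\alpha$ fraction of the values are erased. It must decide whether the erased values can be filled in so that the function has the property, or whether every way of filling them in leaves it $\eps$-far from the property.

We show that adaptive testers need $k^{\Omega(\log(\alpha/\eps))}$ queries for $k$-juntas and $\min\{n,\alpha/\eps\}^{\Omega(\log(\alpha/\eps))}$ queries for unateness of $n$-variable functions, provided that $\alpha/\eps$ exceeds a constant and $\eps$ is not exponentially small. Hence, for any fixed $\alpha>0$, neither property has a tester with query complexity polynomial in the dimension and $1/\eps$. For juntas this holds even if the tester is told which points are erased. With one-sided error and constant $\alpha,\eps$, we obtain lower bounds of $2^{\Omega(\sqrt k)}$ and $2^{\Omega(\sqrt n)}$, and the second exponent is tight up to a logarithmic factor. In contrast, a non-adaptive quantum algorithm tests $k$-juntas with $O(k\log(k/\eps)/\eps^4)$ queries under any fraction of erasures.
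\end{abstract}

\section{Introduction}

A Boolean function is a \emph{$k$-junta} if some $k$ of its variables determine its value. It is \emph{unate} if it is non-decreasing or non-increasing in each variable. These are two of the most studied properties in property testing, where an algorithm queries an unknown $f:\{0,1\}^n\to\{0,1\}$ and must tell whether $f$ has the property or is $\eps$-far from it. A tester is \emph{adaptive} if it may choose each query after seeing the earlier answers.

In the standard model both properties are cheap to test. Junta testing was introduced in~\cite{FKRSS04}. It can be done with $O(k\log k+k/\eps)$ queries~\cite{Bla09}, which is optimal for constant $\eps$~\cite{Sag18}. Unateness testing was introduced in~\cite{GGLRS00}. It can be done with $O(n/\eps)$ queries~\cite{BCPRS17}, and for constant $\eps$ its complexity is $\tilde\Theta(n^{2/3})$~\cite{CWX17,CW19}. These testers assume that every query is answered.

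\paragraph{Erasure-Resilient Testing.}
Dixit, Raskhodnikova, Thakurta, and Varma~\cite{DRTV18} removed this assumption. In their model an adversary replaces up to an $\alpha$ fraction of the values of $f$ by a symbol $\bot$ before the tester starts. The tester must accept if the remaining values agree with some function that has the property, and reject if every completion is $\eps$-far from the property. They showed that several classical testers can be made resilient at little cost. They also used PCPs of proximity to build a property for which erasures are very costly.

Pallavoor, Raskhodnikova, and Waingarten~\cite{PRW22} found the same phenomenon in natural properties. For every constant $\kappa\in(0,1/2)$, they proved that \emph{non-adaptive} erasure-resilient testers for monotonicity, unateness and $n/2$-juntas need $2^{n^\kappa}$ queries, for some $\alpha=O(n^{\kappa-1})$ and $\eps=\Omega(n^{-1/2})$. In their instances the erased region depends on a hidden set of variables, and their analysis does not cover testers that probe this region adaptively. As far as we know, the only adaptive lower bounds for these problems are the polynomial ones inherited from the standard model.

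Super-polynomial adaptive lower bounds are known for \emph{tolerant} junta testing, where values are corrupted instead of erased~\cite{CP23,TY26}. They do not transfer to erasures. A corrupted value looks like any other value, whereas an erasure announces itself, and the two models can differ greatly in query complexity~\cite{RRV21}. The following question therefore remains.
\begin{quote}
\emph{Can adaptive testers for juntas and unateness withstand a small constant fraction of erasures with polynomially many queries?}
\end{quote}

\subsection{Main Result}

We show that they cannot.

\begin{theorem}[Main Result]\label{thm:main}
Let $0<\alpha<1$ and $0<\eps\le 2^{-64}\alpha$, and let $k$ and $n$ be sufficiently large. The following hold for adaptive $\alpha$-erasure-resilient $\eps$-testers with two-sided error.
\begin{itemize}
\item If $\eps\ge 2^{-k^{0.99}}$, then testing $k$-juntas requires $k^{\Omega(\log(\alpha/\eps))}$ queries, even if the set of erased points is known in advance.
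\item If $\eps\ge 2^{-n^{0.99}}$, then testing unateness of $n$-variable functions requires $\min\{n,\alpha/\eps\}^{\Omega(\log(\alpha/\eps))}$ queries.
\end{itemize}
\end{theorem}

For $\alpha=0.01$, and $\eps=1/k$ or $\eps=1/n$, the bounds are $k^{\Omega(\log k)}$ and $n^{\Omega(\log n)}$. Without erasures, quadratically many queries suffice. The bounds remain of this form for a vanishing erasure fraction, such as $\alpha=n^{-0.1}$ with $\eps=n^{-0.2}$. To our knowledge, these are the first natural properties that separate standard from erasure-resilient testing super-polynomially for adaptive testers.

Two further results complete the picture.
\begin{description}
\item[One-Sided Error (Theorem~\ref{thm:onesided})] The standard testers of~\cite{Bla09,BCPRS17} never reject a function with the property. With any constant fraction of erasures, such testers need $2^{\Omega(\sqrt k)}$ queries for juntas and $2^{\Omega(\sqrt n)}$ queries for unateness, already for $\eps=1/20$. For unateness, $2^{O(\sqrt n\log n)}$ queries suffice.
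\item[Quantum Tester (Theorem~\ref{thm:quantum})] For every $\alpha$ and $\eps$, a non-adaptive quantum algorithm tests $k$-juntas with $O(k\log(k/\eps)/\eps^4)$ queries. Erasure-resilient junta testing thus has a super-polynomial quantum speedup.
\end{description}

Theorem~\ref{thm:main} has two limits. It is super-polynomial only when $\alpha/\eps$ is unbounded, and it says nothing about monotonicity, the third property treated in~\cite{PRW22}.

\subsection{Proof Overview}

\subsubsection{Lower Bound for Juntas}

Chen and Patel~\cite{CP23} hide a set $D$ of $\ell$ irrelevant variables among $k+\ell$ variables. Their instances look uniformly random to any tester that never queries two points differing in exactly the coordinates of $D$. There are $k^{\Omega(\ell)}$ candidates for $D$, so a birthday bound finishes the proof. We use their argument in the form of Lemma~\ref{lem:matching}. What remains is to make it work when the tester can see which points are unreliable.

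\paragraph{An Unsuccessful Attempt.}
Tal and Yuan~\cite{TY26} plant a junta only on the points $x$ for which $x_D$ is a word of an error-correcting code, and fill the other points with noise. One might erase those other points instead. But then, at a non-erased point, flipping a variable of $D$ always gives $\bot$ and flipping any other variable never does. The erasures reveal $D$.

\paragraph{Our Strategy.}
We keep the device of planting on codewords, but we choose a single erased set that serves all candidates at once. Split the variables into $\ell$ blocks, and erase $x$ unless all blocks of $x$ have the same parity. Let $D$ contain one variable from each block. Whichever $D$ is chosen, each subcube spanned by $D$ that contains a non-erased point contains exactly two, and they are antipodal. So consistency with a junta that ignores $D$ is a condition on one perfect matching, and different choices of $D$ give edge-disjoint matchings. On the other hand, \emph{any} $\ell$ variables span some move that preserves the non-erased set. Random values on that set are therefore far from every $k$-junta.

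\subsubsection{Lower Bound for Unateness}

Here $D$ is the set of main variables in which the function decreases. We place $1$'s on one layer of the cube and $0$'s on the layer $\ell$ levels below it. Under the orientation that reverses $D$, the only way to move upward and lose $\ell$ ones is to clear all of $D$ and change nothing else. Once again a single matching decides consistency.

This does not suffice, because the all-increasing orientation is consistent with any such assignment. We must force every block to contain a reversed variable, without revealing which one. We observe that erasures can impose an arbitrary $3$-CNF formula on the orientation. A clause is enforced by a $1$ and a $0$ at antipodal corners of a three-dimensional cube whose other corners are erased. The formula we impose is public, and it leaves one free choice in each block.

\subsubsection{Quantum Tester}

Let $a$ and $b$ be the indicators of $f^{-1}(1)$ and $f^{-1}(0)$. The probability that two random points agreeing on $J$ receive the values $1$ and $0$ equals $\sum_{T\subseteq J}\hat a_T\hat b_T$. It is zero if $f$ agrees with a $J$-junta, and at least $\eps^2$ if $f$ is $\eps$-far from $J$-juntas. One quantum query produces a \emph{signed} Fourier sample that estimates this sum for all $J$ simultaneously. The rest follows the plan of the tolerant tester of Bao, Liu, Yao, Ye, and Zhang~\cite{BLYYZ26}: one batch of samples finds candidate variables, and a second batch evaluates their subsets. Fourier sampling was first used for junta testing in~\cite{AS07}.

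\subsection{Future Directions}

Both of our constructions rely on a global choice made by the property, namely a set of variables or an orientation. Monotonicity involves no such choice.

\begin{question}
Does monotonicity have an adaptive erasure-resilient tester with $\poly(n,1/\eps)$ queries for some constant $\alpha>0$?
\end{question}

It is also open whether two-sided adaptive testers for juntas or unateness need super-polynomially many queries when $\alpha$ and $\eps$ are both fixed, or when $\alpha<\eps$.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:junta} and~\ref{sec:unate} prove the two parts of Theorem~\ref{thm:main}. Section~\ref{sec:onesided} treats one-sided error, and Section~\ref{sec:quantum} gives the quantum tester.

\section{Preliminaries}\label{sec:prelim}

We write $\log$ for the binary logarithm and $|x|$ for the Hamming weight of $x$. For a set $S$ of coordinates, $x_S$ is the restriction of $x$ to $S$, and $x\oplus S$ is $x$ with the coordinates of $S$ flipped. Random variables are set in bold.

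\paragraph{Erased Functions.}
A function $f:\{0,1\}^n\to\{0,1,\bot\}$ is \emph{$\alpha$-erased} if it equals $\bot$ on at most an $\alpha$ fraction of the points. For a class $\mathcal P$ of Boolean functions, let
\[
\dist(f,\mathcal P)=\min_{g\in\mathcal P}\Pr_{\bm x}\big[f(\bm x)\notin\{\bot,g(\bm x)\}\big].
\]
We say that $f$ \emph{agrees} with $g$ if this probability is zero, and that $f$ is \emph{$\eps$-far} from $\mathcal P$ if $\dist(f,\mathcal P)\ge\eps$.

\begin{definition}
An \emph{$\alpha$-erasure-resilient $\eps$-tester} for $\mathcal P$ queries an $\alpha$-erased function $f$. It accepts with probability at least $2/3$ if $\dist(f,\mathcal P)=0$, and rejects with probability at least $2/3$ if $f$ is $\eps$-far from $\mathcal P$. It has \emph{one-sided error} if it always accepts in the first case.
\end{definition}

This is the convention of~\cite{PRW22}. In~\cite{DRTV18} the distance is normalized by the number of non-erased points. That can only increase it, so our lower bounds hold under both conventions.

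Juntas and unate functions are closed under fixing variables and under adding dummy variables. Hence adding variables that $f$ ignores changes neither its distance to these classes nor its fraction of erasures. We use this padding without further comment.

\paragraph{Violations.}
A \emph{$J$-junta} depends only on the variables in $J$. An \emph{orientation} is a string $\sigma\in\{0,1\}^n$, where $\sigma_i=1$ means that variable $i$ is \emph{reversed}. Write $u\preceq_\sigma v$ if $u\oplus\sigma\le v\oplus\sigma$ in every coordinate. A Boolean function is \emph{$\sigma$-monotone} if it is non-decreasing with respect to $\preceq_\sigma$, and it is unate exactly when it is $\sigma$-monotone for some $\sigma$.

A pair $(u,v)$ with $f(u)=1$ and $f(v)=0$ is a \emph{$J$-violation} if $u_J=v_J$, and a \emph{$\sigma$-violation} if $u\preceq_\sigma v$. The next fact is standard; see~\cite{FLNRRS02}.

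\begin{fact}\label{fact:viol}
If $f$ has no $J$-violation, it agrees with a $J$-junta. If $f$ has $\mu2^n$ pairwise disjoint $J$-violations, it is $\mu$-far from $J$-juntas. The same holds for $\sigma$-violations and $\sigma$-monotone functions.
\end{fact}
\begin{proof}
For the first statement, set $g(v)=1$ exactly when some $u\in f^{-1}(1)$ satisfies $u_J=v_J$ (respectively, $u\preceq_\sigma v$). For the second, every function in the class differs from $f$ on at least one point of each violation.
\end{proof}

\paragraph{Fourier Analysis.}
For $g:\{0,1\}^n\to\mathbb R$, let $\hat g_T=\E[g(\bm x)(-1)^{\sum_{i\in T}\bm x_i}]$. Let $g_J(x)$ be the average of $g$ over the points that agree with $x$ on $J$. Then $g_J$ keeps exactly the coefficients with $T\subseteq J$, so
\begin{equation}\label{eq:planch}
\E[g_J(\bm x)h_J(\bm x)]=\sum_{T\subseteq J}\hat g_T\hat h_T .
\end{equation}

\paragraph{Probabilistic Inequalities.}
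Hoeffding's inequality~\cite{Hoe63} states that the average of $N$ independent variables with values in an interval of length $c$ falls at least $\gamma$ below its mean with probability at most $\exp(-2\gamma^2N/c^2)$, and likewise above its mean. Harris's inequality~\cite{Har60} states that two $\sigma$-monotone Boolean functions $g,h$ satisfy $\E[gh]\ge\E[g]\,\E[h]$ under the uniform distribution.

\section{Lower Bound for Juntas}\label{sec:junta}

We prove an explicit form of the first part of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:junta}
Let $0<\alpha<1$, let $2^{-k/4}\le\eps\le\alpha/32$, and put $\ell=\lfloor\log(\alpha/\eps)\rfloor-3$. Every adaptive $\alpha$-erasure-resilient $\eps$-tester for $k$-juntas on $n\ge k+\ell$ variables makes at least
\[
\frac12\Big(\frac{k}{2\ell}\Big)^{\ell/2}
\]
queries. This holds even if the set of erased points is known in advance.
\end{theorem}

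If $\eps\ge2^{-k^{0.99}}$, then $\ell\le k^{0.99}$, and the bound is $k^{\Omega(\ell)}$ for large $k$.

Section~\ref{sec:jhard} defines the instances and checks their distances. Section~\ref{sec:indist} proves indistinguishability in a form that we reuse for unateness, and Section~\ref{sec:jtogether} concludes.

\subsection{Hard Distributions}\label{sec:jhard}

Both of our two-sided lower bounds draw their randomness from the following pair of distributions.

\begin{definition}\label{def:R}
Let $X$ be a finite set, and let $(M_D)_{D\in\cT}$ be pairwise edge-disjoint matchings on $X$. Define two distributions on $\{0,1\}^X$.
\begin{itemize}
\item $\RN$: the bits $\bm r(x)$ are independent and uniform.
\item $\RY$: draw $\bm D\in\cT$ uniformly. Then draw $\bm r$ uniformly, subject to $\bm r(x)=\bm r(y)$ for every $\{x,y\}\in M_{\bm D}$.
\end{itemize}
\end{definition}

Let $t=\lceil\log(1/\alpha)\rceil$ and $m=k-t+\ell$, so that $t+m=k+\ell$. By padding we may assume $n=k+\ell$. The hypotheses give
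\[
\ell\ge2,\qquad t+\ell\le\log(1/\eps)-2\le k/4-2,\qquad k\ge20 .
\]
Write a point as $(w,x)$, with \emph{selector} $w\in\{0,1\}^t$ and \emph{main} part $x\in\{0,1\}^m$. Split the main variables into $\ell$ blocks, each of size at least $\lfloor m/\ell\rfloor\ge (k-t)/\ell\ge k/(2\ell)$. A \emph{transversal} is a set with exactly one variable from each block. Let $\cT$ be the set of transversals, so that $|\cT|\ge(k/(2\ell))^\ell$. Let
\[
X=\{x\in\{0,1\}^m:\text{ all $\ell$ blocks of $x$ have the same parity}\}.
\]
Then $|X|=2N$, where $N=2^{m-\ell}$. Flipping a transversal changes the parity of every block. Hence
\[
M_D=\big\{\{x,x\oplus D\}:x\in X\big\}
\]
is a perfect matching on $X$ for each $D\in\cT$. An edge determines $D$, so these matchings are edge-disjoint. For $r\in\{0,1\}^X$, define
\[
f_r(w,x)=\begin{cases}
0 & \text{if } w\ne1^t,\\
r(x) & \text{if } w=1^t\text{ and }x\in X,\\
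\bot & \text{if } w=1^t\text{ and }x\notin X.
\end{cases}
\]
The erased set does not depend on $r$, and its measure is at most $2^{-t}\le\alpha$.

\begin{claim}\label{cl:jyes}
If $\bm r\sim\RY$, then $f_{\bm r}$ always agrees with a $k$-junta.
\end{claim}
\begin{proof}
Let $J$ consist of all variables outside $\bm D$, so that $|J|=k$. A $J$-violation must have the form $((1^t,x),(1^t,x\oplus S))$, where $\varnothing\ne S\subseteq\bm D$ and both $x$ and $x\oplus S$ lie in $X$. Flipping a nonempty proper subset of $\bm D$ changes some block parities but not all of them. So $S=\bm D$, and then $\bm r(x)=\bm r(x\oplus S)$. There is therefore no $J$-violation, and Fact~\ref{fact:viol} applies.
\end{proof}

\begin{claim}\label{cl:jno}
If $\bm r\sim\RN$, then $f_{\bm r}$ is $\eps$-far from $k$-juntas with probability at least $0.97$.
\end{claim}
\begin{proof}
Call a nonempty set $S$ of main variables \emph{admissible} if $X\oplus S=X$. Such a set splits $X$ into $N$ pairs $\{x,x\oplus S\}$. Each pair receives two different bits with probability $1/2$, independently of the others. By Hoeffding's inequality and a union bound, except with probability
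\[
2^m e^{-N/8}\le 2^{5k/4}\exp(-2^{3k/4}/8)<0.03,
\]
every admissible $S$ has at least $N/4$ pairs with different bits. Assume that this happens. Since admissible sets exist, at least $N/4$ points of $X$ then have $\bm r(x)=1$.

Fix any set $J$ of at most $k$ variables, and let $I$ be a set of $\ell$ variables outside $J$.
\begin{itemize}
\item Suppose that $I$ contains a selector variable $i$. Each $x\in X$ with $\bm r(x)=1$ gives the $J$-violation $((1^t,x),(1^t\oplus\{i\},x))$. These violations are disjoint.
\item Otherwise $I$ consists of $\ell$ main variables. Either it is a transversal, or it contains two variables of one block. In both cases it contains an admissible set $S$. The pairs $\{x,x\oplus S\}$ with different bits give disjoint $J$-violations.
\end{itemize}
In each case there are at least $N/4$ disjoint $J$-violations. By Fact~\ref{fact:viol}, the distance to $J$-juntas is at least
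\[
\frac{N/4}{2^{t+m}}=2^{-t}\cdot2^{-\ell}\cdot\frac14\ \ge\ \frac\alpha2\cdot\frac{8\eps}{\alpha}\cdot\frac14=\eps.\qedhere
\]
\end{proof}

\subsection{Indistinguishability}\label{sec:indist}

The following lemma is the argument of Chen and Patel~\cite{CP23}, stated for arbitrary matchings.

\begin{lemma}\label{lem:matching}
In the setting of Definition~\ref{def:R}, every adaptive randomized algorithm $\mathcal A$ that reads at most $q$ bits of $r$ satisfies
\[
\Big|\Pr_{\bm r\sim\RY}[\mathcal A\text{ accepts}]-\Pr_{\bm r\sim\RN}[\mathcal A\text{ accepts}]\Big|\le\frac{q^2}{2|\cT|}.
\]
\end{lemma}
\begin{proof}
By averaging, we may take $\mathcal A$ to be a decision tree. Put $\eta=q^2/(2|\cT|)$. Fix a leaf $\lambda$, and let $Q\subseteq X$ be the set of positions read on the way to it. The set $Q$ contains at most $q^2/2$ pairs, and each pair belongs to at most one matching. So with probability at least $1-\eta$, the matching $M_{\bm D}$ has no edge inside $Q$. Conditioned on any such $\bm D$, the bits on $Q$ are independent and uniform. Hence
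\[
\Pr_{\RY}[\mathcal A\text{ reaches }\lambda]\ge(1-\eta)\Pr_{\RN}[\mathcal A\text{ reaches }\lambda].
\]
Summing over the accepting leaves bounds the difference in one direction. Summing over the rejecting leaves bounds it in the other.
\end{proof}

\subsection{Putting Everything Together}\label{sec:jtogether}

\begin{lemma}\label{lem:template}
In the setting of Definition~\ref{def:R}, let $f_r$ be an $\alpha$-erased function for each $r$. Suppose that for every point $u$, the value $f_r(u)$ is determined by at most one fixed bit of $r$. Suppose also that $\dist(f_{\bm r},\mathcal P)=0$ always holds under $\RY$, and that $f_{\bm r}$ is $\eps$-far from $\mathcal P$ with probability at least $0.97$ under $\RN$. Then every $\alpha$-erasure-resilient $\eps$-tester for $\mathcal P$ makes at least $\frac12\sqrt{|\cT|}$ queries.
\end{lemma}
\begin{proof}
A tester with $q$ queries can be simulated by reading at most $q$ bits of $r$. It accepts with probability at least $2/3$ under $\RY$, and at most $1/3+0.03$ under $\RN$. Lemma~\ref{lem:matching} gives $q^2/(2|\cT|)\ge0.3$.
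\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:junta}]
Apply Lemma~\ref{lem:template} with Claims~\ref{cl:jyes} and~\ref{cl:jno}, and use $|\cT|\ge(k/(2\ell))^\ell$. All the functions $f_r$ have the same erased set, so knowing it does not help the tester.
\end{proof}

\section{Lower Bound for Unateness}\label{sec:unate}

We now prove the second part of Theorem~\ref{thm:main}. Put $L=\log(\alpha/\eps)$, so that $64\le L\le n^{0.99}$, and set
\[
t=\lceil\log(1/\alpha)\rceil,\qquad \ell=\lfloor L/2\rfloor,\qquad B=\Big\lfloor\frac{\min\{n/8,\ 2^{L/8}\}}{\ell}\Big\rfloor,\qquad m=\ell B .
\]
We have $n/(8\ell)\ge n^{0.01}/4$. Since $L\le2^{3L/32}$ for $L\ge64$, we also have $2^{L/8}/\ell\ge2\cdot2^{L/32}$. For large $n$ it follows that
\begin{equation}\label{eq:B}
B\ge\min\{n^{1/200},(\alpha/\eps)^{1/32}\}\ge4,\qquad m\ge128,\qquad t\le n/2 .
\end{equation}

\subsection{Hard Distributions}

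\paragraph{Variables.}
Let $s=\lceil\log(2m)\rceil$, so that $2m\le2^s<4m$. We use four kinds of variables:
\begin{itemize}
\item $t$ \emph{selector} variables $w$;
\item $2s$ \emph{address} variables;
\item $m$ \emph{main} variables $x_{g,j}$, for $1\le g\le\ell$ and $1\le j\le B$, where those with the same $g$ form a block;
\item $\ell(B+1)$ \emph{auxiliary} variables $y_{g,j}$, for $1\le g\le\ell$ and $0\le j\le B$.
\end{itemize}
Their total number is at most $t+4m\le n$, and we pad with dummy variables. Let $\cT$ be the set of transversals of the blocks, so that $|\cT|=B^\ell$.

\paragraph{A Formula on Orientations.}
Write $\sigma(v)$ for the bit of $\sigma$ at variable $v$. Let $\Phi$ be the conjunction, over all $g$, of the clauses
\[
\sigma(y_{g,0}),\qquad \neg\sigma(y_{g,B}),\qquad \neg\sigma(y_{g,j-1})\vee\sigma(x_{g,j})\vee\sigma(y_{g,j})\quad(1\le j\le B).
\]
This is the usual way of splitting a long clause into short ones. It has $\ell(B+2)<2m$ clauses.

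\begin{claim}\label{cl:phi}
If $\sigma$ satisfies $\Phi$, then it reverses all variables of some transversal. Conversely, for every transversal $D$, some orientation $\sigma_D$ satisfies $\Phi$, reverses exactly $D$ among the main variables, and reverses no selector or address variable.
\end{claim}
\begin{proof}
If $\sigma$ satisfies $\Phi$, then for each $g$ there is a $j$ with $\sigma(y_{g,j-1})=1$ and $\sigma(y_{g,j})=0$. The corresponding clause forces $\sigma(x_{g,j})=1$. For the converse, let $D=\{x_{g,j_g}:1\le g\le\ell\}$. Reverse the variables of $D$ and the variables $y_{g,j}$ with $j<j_g$, and nothing else.
\end{proof}

\paragraph{Cells.}
As in~\cite{BB16,CWX17}, we keep different parts of the construction apart by placing them in incomparable regions. The $2^s\ge2m$ strings $(a,\bar a)$, where $a\in\{0,1\}^s$ and $\bar a$ is its complement, are pairwise incomparable. Assign one of them to each clause of $\Phi$, and reserve one more as the \emph{main address}. The \emph{cell} of an assigned address consists of the points that have this address and $w=1^t$. Each cell has measure
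\begin{equation}\label{eq:cell}
2^{-t-2s}\ge\frac{\alpha}{32m^2}.
\end{equation}

\paragraph{The Functions.}
Let $h=\lfloor(m-\ell)/2\rfloor$ and $X=\{x\in\{0,1\}^m:|x|\in\{h,h+\ell\}\}$. For $D\in\cT$, let
\[
M_D=\big\{\{x,x\oplus D\}:|x|=h+\ell,\ x_D=1^\ell\big\}.
\]
These are edge-disjoint matchings on $X$, each of size
\[
N=\binom{m-\ell}{h}\ge\frac{2^{m-\ell}}{m}.
\]
Let $\RY$ and $\RN$ be as in Definition~\ref{def:R}.

\begin{definition}
For $r\in\{0,1\}^X$, define $f_r(u)$ by the following rules.
\begin{enumerate}
\item If the selector of $u$ is not $1^t$, then $f_r(u)=0$.
\item Suppose that $u$ lies in the cell of a clause. Let $V$ be the set of variables that the clause mentions, and let $p\in\{0,1\}^V$ be its unique falsifying assignment. Then $f_r(u)=1$ if $u_V=p$, and $f_r(u)=0$ if $u_V=\bar p$.
\item Suppose that $u$ lies in the main cell and has main part $x$. Then $f_r(u)=1$ if $|x|=h+\ell$ and $r(x)=1$, and $f_r(u)=0$ if $|x|=h$ and $r(x)=0$.
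\item In every other case, $f_r(u)=\bot$.
\end{enumerate}
\end{definition}

Erasures occur only where $w=1^t$, so $f_r$ is $\alpha$-erased. Each value of $f_r$ depends on at most one fixed bit of $r$.

\begin{claim}\label{cl:uyes}
If $\bm r\sim\RY$, then $f_{\bm r}$ always agrees with a unate function.
\end{claim}
\begin{proof}
Let $\sigma=\sigma_{\bm D}$, and suppose that $(u,v)$ is a $\sigma$-violation. Since $f_{\bm r}(u)=1$, the selector of $u$ is $1^t$. No selector variable is reversed, so the selector of $v$ is also $1^t$. Neither point is erased, so both lie in cells. No address variable is reversed and distinct addresses are incomparable, so they lie in the same cell.

Suppose first that it is the cell of a clause. Then $p\oplus\sigma_V\le\bar p\oplus\sigma_V$. A string lies below its own complement only if it is all zeros. Thus $\sigma_V=p$, which is impossible because $\sigma$ satisfies $\Phi$.

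So it is the main cell. Let $x$ and $x'$ be the main parts of $u$ and $v$. Then $|x|-|x'|=\ell=|\bm D|$, while $x\le x'$ on all coordinates outside $\bm D$. This forces $x_{\bm D}=1^\ell$ and $x'=x\oplus\bm D$. Hence $\{x,x'\}\in M_{\bm D}$ and $\bm r(x)=\bm r(x')$. But $f_{\bm r}(u)=1$ and $f_{\bm r}(v)=0$ require $\bm r(x)=1$ and $\bm r(x')=0$.

There is therefore no $\sigma$-violation, and Fact~\ref{fact:viol} applies.
\end{proof}

\begin{claim}\label{cl:uno}
If $\bm r\sim\RN$, then $f_{\bm r}$ is $\eps$-far from unate with probability at least $0.97$.
\end{claim}
\begin{proof}
Call an edge of $M_D$ \emph{bad} if its heavier endpoint receives the bit $1$ and its lighter endpoint receives $0$. The edges of $M_D$ are bad independently with probability $1/4$. By Hoeffding's inequality and a union bound, except with probability
\[
B^\ell e^{-N/32}\le2^m\exp\!\big(-2^{3m/4}/(32m)\big)<0.03,
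\]
every $M_D$ has at least $N/8$ bad edges. Assume that this happens, and fix any orientation $\sigma$.

Suppose that $\sigma$ falsifies a clause, so that $\sigma_V=p$. For each point $u$ in the cell of that clause with $u_V=p$, the pair $(u,u\oplus V)$ is a $\sigma$-violation. These pairs are disjoint, and their number is at least $1/8$ times the size of the cell.

Suppose instead that $\sigma$ satisfies $\Phi$. By Claim~\ref{cl:phi}, it reverses a transversal $D$. Let $u$ be a point of the main cell whose main part is the heavier endpoint of a bad edge of $M_D$. Then $(u,u\oplus D)$ is a $\sigma$-violation. These pairs are disjoint, and their number is at least $N/(8\cdot2^m)\ge2^{-\ell}/(8m)$ times the size of the cell.

By~\eqref{eq:cell} and Fact~\ref{fact:viol}, in both cases the distance to $\sigma$-monotone functions is at least
\[
\frac{\alpha\,2^{-\ell}}{256\,m^3}\ \ge\ \alpha\,2^{-L/2-3L/8-8}\ \ge\ \alpha\,2^{-L}=\eps,
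\]
where we used $m\le2^{L/8}$ and $L\ge64$.
\end{proof}

\subsection{Putting Everything Together}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:template} and Claims~\ref{cl:uyes} and~\ref{cl:uno}, every tester makes at least $\frac12B^{\ell/2}$ queries. By~\eqref{eq:B} and the choice of $\ell$, this is $\min\{n,\alpha/\eps\}^{\Omega(\log(\alpha/\eps))}$.
\end{proof}

\section{One-Sided Error}\label{sec:onesided}

\begin{theorem}\label{thm:onesided}
Fix $0<\alpha\le1/30$ and let $\eps=1/20$. Every adaptive $\alpha$-erasure-resilient $\eps$-tester with one-sided error makes $2^{\Omega(\sqrt k)}$ queries for $k$-juntas on at least $2k$ variables, and $2^{\Omega(\sqrt n)}$ queries for unateness on $n$ variables. For unateness, $2^{O(\sqrt n\log n)}$ non-adaptive queries suffice.
\end{theorem}

The lower bounds extend to larger $\alpha$, since a tester for a larger erasure fraction also works for a smaller one.

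We use a single function, obtained by erasing the middle layers of majority as in~\cite{PRW22}. Let $m\ge3$ be odd and let $d=\lfloor\alpha\sqrt m/2\rfloor$. For $x,y\in\{0,1\}^m$, let $g(x,y)=\Maj(x)\oplus\Maj(y)$. Obtain $f$ from $g$ by erasing every point at which $|x|$ or $|y|$ is at distance less than $d/2$ from $m/2$.

At most $d$ weights are erased in each half, and each weight has probability at most $1/\sqrt m$. So $f$ is $\alpha$-erased. If $f(u)=1$ and $f(v)=0$, then the majorities of $u$ and $v$ differ in one half. Hence $u$ and $v$ differ in at least $d$ coordinates.

\begin{claim}\label{cl:far}
The function $f$ is $1/20$-far from unate and $1/20$-far from $(m+1)$-juntas.
\end{claim}
\begin{proof}
Since $1/12-\alpha\ge1/20$, it suffices to show that $g$ is $1/12$-far from both classes.

Let $h$ be unate, and fix $x$ together with its complement $\bar x$. The restrictions $g(x,\cdot)$ and $g(\bar x,\cdot)$ are balanced and complementary. The restrictions $h(x,\cdot)$ and $h(\bar x,\cdot)$ are monotone in a common orientation. Let $\delta_1,\delta_2$ be their distances from the corresponding restrictions of $g$. If both are at most $1/2$, Harris's inequality gives
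\[
\delta_1+\delta_2\ge\Pr_{\bm y}[h(x,\bm y)=h(\bar x,\bm y)=1]\ge\big(\tfrac12-\delta_1\big)\big(\tfrac12-\delta_2\big)\ge\tfrac14-\tfrac12(\delta_1+\delta_2).
\]
So $\delta_1+\delta_2\ge1/6$ in all cases. Averaging over $x$ shows that $h$ is $1/12$-far from $g$.

Now let $|J|\le m+1$. In one half, say that of $x$, the part $J'$ of $J$ has size at most $(m+1)/2\le2m/3$. Let $\mu=(-1)^{\Maj}$. Then $\hat\mu_\varnothing=0$, and $\hat\mu_T^2$ depends only on $|T|$. For each $i\ge1$, at most a $|J'|/m$ fraction of the $i$-element sets lie inside $J'$. By~\eqref{eq:planch}, $\E[\mu_{J'}^2]\le2/3$. So for every $J$-junta $h$,
\[
\E\big[(-1)^{g+h}\big]\le\E\,|\mu_{J'}|\le\sqrt{2/3}<5/6,
\]
and $h$ is $1/12$-far from $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:onesided}]
Let $m$ be the largest odd number that is at most $k$ (for juntas) or at most $n/2$ (for unateness). Consider any run of a tester on $f$ with fewer than $2^{d/2}$ queries. The queried points contain fewer than $2^d$ pairs $(u,v)$ with $f(u)=1$ and $f(v)=0$, and each such pair differs in at least $d$ of the $2m$ coordinates.

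For a uniform orientation $\bm\sigma$, each pair is a $\bm\sigma$-violation with probability at most $2^{-d}$. For a uniform $m$-element subset $\bm J$ of the $2m$ variables, each pair is a $\bm J$-violation with probability at most $2^{-d}$. So for some $\sigma$ and some $J$, the queried points contain no violation.

By Fact~\ref{fact:viol}, the non-erased answers agree with a unate function and with an $m$-junta. Erase the relevant one of these two functions wherever $f$ is erased. The result is an $\alpha$-erased input that must always be accepted, and it produces the same run. Thus the tester always accepts $f$, contradicting Claim~\ref{cl:far}. This proves the lower bounds.

The upper bound is the usual restriction to the middle layers, as in~\cite{CDLNS24}. Let $\rho=\sqrt{n\ln(8/\eps)/2}$. Sample $\lceil8n/\eps\rceil$ uniform points and query the Hamming ball of radius $2\rho$ around each. Reject exactly when, for every $\sigma$, the queried points contain a $\sigma$-violation. This tester has one-sided error and makes $2^{O(\sqrt n\log n)}$ queries.

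Suppose that its input is $\eps$-far from unate, and fix $\sigma$. A maximal family of disjoint $\sigma$-violations has at least $\eps2^n/2$ members, because erasing their endpoints leaves no $\sigma$-violation. By Hoeffding's inequality, at most $\eps2^n/4$ points $u$ have $\big||u\oplus\sigma|-n/2\big|>\rho$. So at least $\eps2^n/4$ of the violations have length at most $2\rho$. The sample misses all their endpoints with probability at most $e^{-2n}$. A union bound over $\sigma$ bounds the error by $2^ne^{-2n}<1/3$.
\end{proof}

\section{Quantum Erasure-Resilient Junta Tester}\label{sec:quantum}

We encode $\bot$ as $2$. A quantum query maps $|x\rangle|c\rangle$ to $|x\rangle|c+f(x)\bmod3\rangle$.

\begin{theorem}\label{thm:quantum}
For all $k\ge1$, $0<\eps\le1/2$ and $0\le\alpha\le1$, there is a non-adaptive quantum $\alpha$-erasure-resilient $\eps$-tester for $k$-juntas that makes $O(k\log(k/\eps)/\eps^4)$ queries.
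\end{theorem}

Let $a$ and $b$ be the indicators of $f^{-1}(1)$ and $f^{-1}(0)$, and define $\Gamma(J)=\E[a_J(\bm x)b_J(\bm x)]$.

\begin{lemma}\label{lem:gamma}
If $f$ agrees with a $J$-junta, then $\Gamma(J)=0$. If $f$ is $\eps$-far from $J$-juntas, then $\Gamma(J)\ge\eps^2$.
\end{lemma}
\begin{proof}
On each subcube obtained by fixing $J$, the best $J$-junta takes the more common non-erased value. So the distance to $J$-juntas is $\E[\min\{a_J,b_J\}]$. If this is zero, then $a_Jb_J=0$ everywhere. In general, $\Gamma(J)\ge\E[\min\{a_J,b_J\}^2]\ge\E[\min\{a_J,b_J\}]^2$.
\end{proof}

\begin{lemma}\label{lem:sample}
One quantum query yields a pair $(\bm T,\bm s)$, with $\bm T\subseteq[n]$ and $\bm s\in\{-1,0,1\}$, such that for every $J$,
\[
\E\big[\bm s\cdot\mathbf 1[\bm T\subseteq J]\big]=2\Gamma(J).
\]
\end{lemma}
\begin{proof}
Prepare $2^{-n/2}\sum_x|x\rangle|f(x)\rangle$ and apply the Hadamard transform to the first register. With $e$ the indicator of the erased set, the resulting state is
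\[
\sum_T|T\rangle\big(\hat a_T|1\rangle+\hat b_T|0\rangle+\hat e_T|2\rangle\big).
\]
Measure the first register to obtain $\bm T$. Measure the second in the basis $(|1\rangle+|0\rangle)/\sqrt2$, $(|1\rangle-|0\rangle)/\sqrt2$, $|2\rangle$, and let $\bm s$ be $1$, $-1$ or $0$ respectively. The outcome $(T,\pm1)$ has probability $(\hat a_T\pm\hat b_T)^2/2$. The expectation is therefore $2\sum_{T\subseteq J}\hat a_T\hat b_T$, which equals $2\Gamma(J)$ by~\eqref{eq:planch}.
\end{proof}

\begin{algorithm}[htbp]
\caption{Quantum erasure-resilient junta tester}\label{alg:q}
\begin{algorithmic}[1]
\Require Quantum query access to $f$, and parameters $k,\eps$
\State $M_1\gets\lceil20k/\eps^2\rceil$ and $M_2\gets\lceil8\eps^{-4}\ln(20(kM_1+1)^k)\rceil$
\State Draw $M_1+M_2$ independent pairs $(\bm T_i,\bm s_i)$ using Lemma~\ref{lem:sample}
\State $\bm K\gets$ the union of all $\bm T_i$ with $i\le M_1$ and $|\bm T_i|\le k$
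\For{each $J\subseteq\bm K$ with $|J|\le k$}
\State $\bm Z_J\gets\frac1{M_2}\sum_{i>M_1}\bm s_i\cdot\mathbf 1[\bm T_i\subseteq J]$
\EndFor
\State \Return ``Yes'' if some $\bm Z_J\le\eps^2$, and ``No'' otherwise
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:quantum}]
Algorithm~\ref{alg:q} makes $M_1+M_2=O(k\log(k/\eps)/\eps^4)$ identical queries, so it is non-adaptive.

Condition on the first $M_1$ samples. The algorithm examines at most $(kM_1+1)^k$ sets $J$. By Hoeffding's inequality, each $\bm Z_J$ deviates from $2\Gamma(J)$ by more than $\eps^2/2$ with probability at most $2\exp(-M_2\eps^4/8)$. So with probability at least $0.9$,
\begin{equation}\label{eq:acc}
|\bm Z_J-2\Gamma(J)|\le\eps^2/2\qquad\text{for every examined }J.
\end{equation}
If $f$ is $\eps$-far from $k$-juntas, then~\eqref{eq:acc} and Lemma~\ref{lem:gamma} give $\bm Z_J\ge3\eps^2/2$ for every examined $J$. The algorithm answers ``No''.

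Now suppose that $f$ agrees with a $J^*$-junta, where $|J^*|\le k$. Let $\bm K_i$ be the union of the sets of size at most $k$ among the first $i$ samples. Let $\bm p_i$ be the probability that a fresh sample $\bm T$ satisfies $\bm T\subseteq J^*$ and $\bm T\not\subseteq\bm K_i$. The sequence $\bm p_i$ is non-increasing. Whenever sample $i+1$ has these two properties, it adds a new element of $J^*$ to the union, and this can happen at most $k$ times. Hence
\[
M_1\,\E[\bm p_{M_1}]\le\sum_{i=0}^{M_1-1}\E[\bm p_i]\le k .
\]
By Markov's inequality, $\bm p_{M_1}\le\eps^2/2$ with probability at least $0.9$.

Take $J=J^*\cap\bm K$. The events $\bm T\subseteq J$ and $\bm T\subseteq J^*$ differ on an event of probability $\bm p_{M_1}$. By Lemmas~\ref{lem:gamma} and~\ref{lem:sample},
\[
2\Gamma(J)\le2\Gamma(J^*)+\bm p_{M_1}\le\eps^2/2 .
\]
Together with~\eqref{eq:acc}, this gives $\bm Z_J\le\eps^2$. The algorithm answers ``Yes'' with probability at least $0.8$.
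\end{proof}

\end{document}
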